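\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\title[Vector bundles on open Richardson varieties]
{Every stably free module comes from an open Richardson variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\field}{\mathbb{K}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\Witt}{\mathbf{W}}
\newcommand{\openrich}{\mathring{X}_\beta^\gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}
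\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\begin{abstract}
We prove that every stably free module over a commutative ring is pulled back from a vector bundle on an open Richardson variety, which can be taken in a Grassmannian or in a complete flag variety. For the Grassmannian in characteristic zero we solve Serre's problem, by determining exactly which open Richardson varieties have only trivial vector bundles. The proofs rest on two structure theorems over the integers. Every open Richardson variety in the Grassmannian is a tower of affine quadrics and affine spaces, and every open Richardson variety in a variety of partial flags is a retract of one in a variety of complete flags.
\end{abstract}

\maketitle

\section{Introduction}

An open Richardson variety is the intersection of a Schubert cell with an opposite Schubert cell. Levinson and Purbhoo \cite{LP} proved that in the Grassmannian $\Gr(k,n)$, such a variety has trivial class group, so that all of its line bundles are trivial. On a Schubert cell the same holds in every rank, by the Quillen--Suslin solution of Serre's problem. We study Serre's problem for open Richardson varieties, both in $\Gr(k,n)$ and in the complete flag variety $\Fl(n)$.

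Every vector bundle on these varieties is stably free. For $\Fl(n)$ this is a recent theorem of Hlavinka \cite{Hlavinka}, and for $\Gr(k,n)$ see Corollary~\ref{cor:cohomology}. Our main theorem says that nothing more is true in general.

\begin{theorem}
\label{thm:universal}
Let $1 \leq s \leq m$. There is an open Richardson variety $Z \subset \Fl(4m+4s)$ over $\ZZ$, and a vector bundle $E$ on $Z$, with the following property. If $R$ is any commutative ring, and $P$ is an $R$-module such that $P \oplus R^s \cong R^m$, then $P \cong f^*E$ for some morphism $f : \Spec R \to Z$. The same is true with $\Gr(m+s,2m+2s)$ in place of $\Fl(4m+4s)$.
\end{theorem}

\begin{corollary}
\label{cor:indecomposable}
Over a field of characteristic zero, indecomposable vector bundles of every rank $r \geq 2$ occur on open Richardson varieties in complete flag varieties, and also in Grassmannians.
\end{corollary}

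For the Grassmannian we can say exactly when non-trivial bundles exist. Here the open Richardson varieties $\openrich$ are indexed by pairs of $k$-element subsets $\beta, \gamma$ of $[n] = \{1, \dots, n\}$, for which the \emph{heights}
\[
  h_i = |\beta \cap [i]| - |\gamma \cap [i]|
\]
are all non-negative. These are the lengths of the diagonals of the associated skew shape. Define the \emph{depth} of $\openrich$ to be
\[
  d = \sum_{i \in \gamma \setminus \beta} h_i \,.
\]

\begin{theorem}
\label{thm:serre}
Let $\openrich \subset \Gr(k,n)$ be an open Richardson variety of depth $d$, over a field of characteristic zero.
\begin{enumerate}[(i)]
\item All vector bundles on $\openrich$ are trivial if and only if $d \leq 1$.
\item All vector bundles on $\openrich$ of rank greater than $d$ are trivial.
\item If $d$ is even and positive, then $\openrich$ has a vector bundle of rank $d$ with no nowhere vanishing section.
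\end{enumerate}
\end{theorem}

The closest earlier work is that of Liu and Liu \cite{LL}. They proved that all vector bundles are trivial on the open Richardson varieties in complete flag varieties that have irreducible finite cluster type. They also found indecomposable bundles of rank two on certain cluster varieties, given by explicit exchange matrices. To our knowledge, no non-trivial bundle on an open Richardson variety in $\Fl(n)$ was known. In the Grassmannian some cases are classical, because $\GL_m$ is an open Richardson variety in $\Gr(m,2m)$. Murthy showed that all vector bundles on $\SL_2$ are trivial, and Swan found a non-trivial one on $\SL_4$; see \cite{NT}, which also studies $\SL_3$.

We deduce our theorems from two geometric facts, each valid over $\ZZ$.
\begin{itemize}
\item $\openrich$ is built from a point by a sequence of fibrations, whose fibres are affine spaces and affine quadrics $\{\sum x_j y_j = 1\}$ (Theorem~\ref{thm:tower}).
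\item Every open Richardson variety in a variety of partial flags in $n$-space is a retract of an open Richardson variety in $\Fl(2n)$ (Theorem~\ref{thm:retract}).
\end{itemize}
The first is illustrated in Figure~\ref{fig:tower}, on the example used in \cite{LP}. The second is a geometric form of Whitehead's lemma that $g \oplus g^{-1}$ is a product of elementary matrices. For Theorem~\ref{thm:serre} we also use $\aff^1$-obstruction theory and Euler classes, following the approach of \cite{AF, LL, Morel}.

\begin{figure}
\centering
{\small
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{c|cccccccccccccc}
i & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 \\ \hline
\beta & & \bullet & & & \bullet & \bullet & & & & \bullet & & & & \\
\gamma & & & & & & \bullet & & \bullet & & & \bullet & \bullet & & \\
h_i & 0 & 1 & 1 & 1 & 2 & 2 & 2 & 1 & 1 & 2 & 1 & 0 & 0 & 0 \\
\text{fibre} & \cdot & \cdot & \aff^1 & \aff^1 & \cdot & \aff^2 & \aff^2 & \SL_2 & \aff^1 & \cdot & \SL_2 & \Gm & \cdot & \cdot
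\end{array}
\]
}
\caption{The tower for $\beta = \{2,5,6,10\}$ and $\gamma = \{6,8,11,12\}$. The depth is $2$, so this variety has a non-trivial vector bundle of rank $2$.}
\label{fig:tower}
\end{figure}

The tower also determines the integral cohomology ring of $\openrich$, which is an exterior algebra, and its motivic cohomology groups (Corollary~\ref{cor:cohomology}). Eberhardt and Stroppel \cite{ES} had given a different model for the cohomology of these varieties, using decompositions of Gauss and Deodhar type.

\section{Cells, quadrics and Stiefel varieties}

Unless a field is specified, we work over $\ZZ$, and describe schemes by their points over a commutative ring $R$. A \emph{flag} in $R^n$ is a chain of direct summands. A basis is \emph{adapted} to a flag if each member of the flag is spanned by a subset of the basis. Let $F$ and $F'$ be the standard and opposite flags,
\[
  F_i = \langle e_1, \dots, e_i \rangle \,, \qquad
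  F'_i = \langle e_{n-i+1}, \dots, e_n \rangle \,.
\]
In a partial flag variety, an \emph{$F$-cell} is the orbit of a coordinate flag under the unitriangular group preserving $F$. The orbit map has a section. Hence a flag in $R^n$ is an $R$-point of some $F$-cell if and only if there is a basis adapted both to it and to $F$. We define $F'$-cells in the same way. An \emph{open Richardson variety} is a non-empty intersection of an $F$-cell with an $F'$-cell. It is affine, since both cells are.

For the Grassmannian this reads as follows. A submodule of $R^n$ has \emph{right pivots} $\gamma$ if it has a basis $(a_j)_{j \in \gamma}$ with $a_j \in e_j + \langle e_1, \dots, e_{j-1} \rangle$. It has \emph{left pivots} $\beta$ if it has a basis $(b_j)_{j \in \beta}$ with $b_j \in e_j + \langle e_{j+1}, \dots, e_n \rangle$. The $R$-points of $\openrich$ are the submodules with left pivots $\beta$ and right pivots $\gamma$.

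If $E$ is a vector bundle of positive rank on a scheme $Y$, let
\[
  Q(E) = \{(v,\phi) \in E \oplus E^* \mid \phi(v) = 1\} \,.
\]
On $Q(E)$, the pullback of $E$ splits as $\ker \phi \oplus \calO v$. The map $(v,\phi) \mapsto v$ is a Zariski locally trivial bundle of affine spaces over the complement $E \setminus 0$ of the zero section.

A \emph{quadric tower} is a scheme obtained from the base by finitely many steps of two kinds. We may replace $Y$ by the total space of a vector bundle, or by $Q(E)$ for a stably free bundle $E$. The \emph{depth} of the tower is the sum of the numbers $\rank E - 1$, over all steps of the second kind. Quadric towers are smooth and affine.

For $0 \leq r \leq m$, the \emph{Stiefel variety} $\St(m,r) = \GL_m/\GL_r$ parameterizes vectors $v_1, \dots, v_{m-r} \in R^m$ and linear forms $\phi_1, \dots, \phi_{m-r}$ on $R^m$, such that $\phi_i(v_j) = \delta_{ij}$. It carries the rank $r$ bundle $P_{m,r} = \bigcap_i \ker \phi_i$, and
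\[
  P_{m,r} \oplus \calO^{m-r} \cong \calO^m \,.
\]
Any isomorphism $P \oplus R^{m-r} \cong R^m$ defines an $R$-point of $\St(m,r)$ at which $P_{m,r}$ pulls back to $P$. Thus the $P_{m,r}$ are the universal stably free modules of Raynaud \cite{Raynaud}.

We have $\St(m,r-1) = Q(P_{m,r})$, so Stiefel varieties are quadric towers. Note that $\St(m,0) = \GL_m$. Also $\St(m,1) \cong \SL_m$, because $P_{m,1}$ has a unique generator $v_m$ with $\det(v_1, \dots, v_m) = 1$. We abbreviate
\[
  Q_r = \St(r+1,r) = Q(\calO^{r+1}) \,, \qquad P_r = P_{r+1,r} \,.
\]

A scheme $S$ is a \emph{retract} of $Z$ if there are morphisms $\iota : S \to Z$ and $\pi : Z \to S$ such that $\pi \circ \iota = \mathrm{id}$. In that case $\iota^*\pi^*E \cong E$ for every bundle $E$ on $S$. In particular, if $E$ is non-trivial or indecomposable, and $Z$ is connected, then the same holds for $\pi^*E$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
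We will see that $\St(m,m-s)$ is a retract of an open Richardson variety in $\Gr(m+s,2m+2s)$ (Corollary~\ref{cor:stiefel}). That variety is in turn a retract of an open Richardson variety in $\Fl(4m+4s)$ (Theorem~\ref{thm:retract}). In either case, take $E = \pi^* P_{m,m-s}$, and let $f$ be the $R$-point of $\St(m,m-s)$ defined by $P$, followed by $\iota$.
\end{proof}

\section{A tower of quadrics}

We construct $\openrich$ one coordinate at a time. For $0 \leq i \leq n$, let $Y_i$ be the scheme of pairs
\[
  A \subseteq B \subseteq R^i \,,
\]
where $A$ has right pivots $\gamma \cap [i]$, and $B$ has left pivots $\beta \cap [i]$. Both $A$ and $B$ are free direct summands of $R^i$, so $E_i = B/A$ is a stably free bundle of rank $h_i$ on $Y_i$. The scheme $Y_0$ is the base. Since $h_n = 0$, we have $A = B$ on $Y_n$, and so $Y_n = \openrich$.

Intersecting $A$ with $R^{i-1}$, and projecting $B$ to $R^{i-1}$, gives a morphism $Y_i \to Y_{i-1}$. We use the same name for a bundle and for its pullbacks along these morphisms.

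\begin{theorem}
\label{thm:tower}
The scheme $Y_i$ and the bundle $E_i$ are obtained from $Y_{i-1}$ and $E = E_{i-1}$ as follows.
\begin{enumerate}[(i)]
\item If $i \in \beta \setminus \gamma$, then $Y_i = Y_{i-1}$, and $E_i \cong E \oplus \calO$.
\item If $i \in \gamma \setminus \beta$, then $Y_i = Q(E)$, and $E_i \cong \ker \phi$.
\item If $i \in \beta \cap \gamma$, then $Y_i$ is the total space of $E$, and $E_i \cong E$.
\item If $i \notin \beta \cup \gamma$, then $Y_i$ is the total space of $E^*$, and $E_i \cong E$.
\end{enumerate}
In particular, $\openrich$ is a quadric tower of depth $d$.
\end{theorem}

\begin{proof}
Fix an $R$-point $(A,B)$ of $Y_{i-1}$. We first list the submodules $A', B' \subseteq R^i$ that have the required pivots and lie over $A$ and $B$. If $i \notin \gamma$, then $A' = A$. If $i \in \gamma$, then
\[
  A' = A \oplus R(v + e_i) \,,
\]
for a unique and arbitrary $v \in R^{i-1}/A$. If $i \in \beta$, then $B' = B \oplus Re_i$. If $i \notin \beta$, then $B'$ projects isomorphically onto $B$, so
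\[
  B' = \{b + \phi(b) e_i \mid b \in B\} \,,
\]
for a unique and arbitrary $\phi \in B^*$.

Now impose the condition $A' \subseteq B'$. In case (i) it is automatic, and $B'/A' = E \oplus Re_i$. In case (iii) it says that $v \in B/A = E$, and then $B'/A' = (E \oplus Re_i)/R(v+e_i) \cong E$. In case (iv) it says that $\phi$ vanishes on $A$, so that $\phi \in E^*$, and then $B'/A' \cong E$. In case (ii) it says that $v \in E$, $\phi \in E^*$ and $\phi(v) = 1$, and then $B'/A' \cong E/Rv \cong \ker \phi$. All of these identifications are natural in $R$. Finally, in case (ii) we have $\rank E - 1 = h_i$.
\end{proof}

We call $i$ an \emph{up step} in case (i), a \emph{down step} in case (ii), and a \emph{level step} otherwise.

\begin{corollary}
\label{cor:stiefel}
The product $\St(m,m-s) \times \GL_m$ is isomorphic to an open Richardson variety in $\Gr(m+s,2m+2s)$.
\end{corollary}

\begin{proof}
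Take $m$ up steps, $s$ down steps, $s$ up steps and $m$ down steps, in this order. Then $Y_{m+s} = \St(m,m-s)$, and $E_{m+s} \cong P_{m,m-s}$. The next $s$ steps leave the scheme unchanged, and $E_{m+2s} \cong P_{m,m-s} \oplus \calO^s \cong \calO^m$. The last $m$ steps therefore contribute a factor of $\St(m,0) = \GL_m$.
\end{proof}

\begin{corollary}
\label{cor:cohomology}
\leavevmode
\begin{enumerate}[(i)]
\item Over a field or over $\ZZ$, every vector bundle on a quadric tower is stably free.
\item Over a field $\field$, the motivic cohomology $H^{*,*}(\openrich,\ZZ)$ is a free module over $H^{*,*}(\field,\ZZ)$. A basis is given by the squarefree monomials in classes $\rho_i$ of bidegree $(2h_i+1, h_i+1)$, for $i \in \gamma \setminus \beta$.
\item The ring $H^*(\openrich(\CC),\ZZ)$ is an exterior algebra on classes of degree $2h_i+1$, for $i \in \gamma \setminus \beta$.
\end{enumerate}
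\end{corollary}

\begin{proof}
On regular schemes, $K_0$ is unchanged by passing to a bundle of affine spaces, and restriction to an open subscheme is surjective. So $K_0 = \ZZ$ at every stage of a tower, which proves (i).

For (ii), only the down steps matter. Let $Y = Y_{i-1}$, $E = E_{i-1}$ and $m = h_i+1$. The Gysin sequence for the zero section of $E$ is
\[
  H^{p-2m,q-m}(Y) \xrightarrow{c_m(E)} H^{p,q}(Y) \to H^{p,q}(Q(E))
  \xrightarrow{\partial} H^{p-2m+1,q-m}(Y) \,.
\]
Since $E$ is stably free, $c_m(E) = 0$. Hence there is a class $\rho_i$ with $\partial \rho_i = 1$, and $H^{*,*}(Q(E))$ is free over $H^{*,*}(Y)$ with basis $1, \rho_i$. The same argument applies to singular cohomology. There the classes have odd degree and the ring is torsion-free, so their squares vanish. This proves (iii).
\end{proof}

A stably free line bundle is free, as one sees by taking determinants. So (i) includes the theorem of \cite{LP}. For Stiefel varieties, the analogue of (ii) is due to Williams \cite{Williams}.

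\section{Doubling a flag}

\begin{theorem}
\label{thm:retract}
Let $X$ be an open Richardson variety in a variety of partial flags in $n$-space. Then $X$ is a retract of an open Richardson variety in $\Fl(2n)$.
\end{theorem}

\begin{proof}
Identify $R^{2n}$ with $R^n \oplus R^n$ in such a way that its standard basis is
\[
  (e_1,0), \dots, (e_n,0),\ (0,e_n), \dots, (0,e_1) \,.
\]
The standard flag $G$ of $R^{2n}$ consists of the modules $F_i \oplus 0$, followed by the modules $R^n \oplus F'_i$. The opposite flag $G'$ consists of the modules $0 \oplus F_i$, followed by the modules $F'_i \oplus R^n$.

Take $R$ to be the coordinate ring of $X$, and let
\[
  0 = V_0 \subset V_1 \subset \dots \subset V_t = R^n
\]
be the tautological flag, with $\rank V_j = k_j$. Choose a basis $x_1, \dots, x_n$ adapted to $V$ and $F$, and a basis $y_1, \dots, y_n$ adapted to $V$ and $F'$. Number them so that the first $k_j$ vectors of each basis span $V_j$. Let $I_j = \{k_{j-1}+1, \dots, k_j\}$. We form two lists of vectors in $R^{2n}$, each consisting of $t$ blocks. The $j$th blocks are
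\begin{align*}
  \mathbf{a} &: \quad (y_l,y_l) \text{ for } l \in I_j, \quad \text{then} \quad (x_l,0) \text{ for } l \in I_j \,; \\
  \mathbf{b} &: \quad (y_l,y_l) \text{ for } l \in I_j, \quad \text{then} \quad (0,x_l) \text{ for } l \in I_j \,.
\end{align*}

We claim that $\mathbf{a}$ and $\mathbf{b}$ are ordered bases defining the same complete flag $H$, and that $H_{2k_j} = V_j \oplus V_j$. Suppose that the first $j-1$ blocks of each list span $V_{j-1} \oplus V_{j-1}$. After the vectors $(y_l,y_l)$ of the $j$th block are added, the span contains the diagonal of $V_j \oplus V_j$. Modulo this diagonal, $(x_l,0) = -(0,x_l)$ for $l \in I_j$. The two lists therefore have equal spans throughout the block, and they reach $V_j \oplus V_j$ at its end. This proves the claim.

The basis $\mathbf{a}$ is adapted to $G$. Indeed, each $F_i \oplus 0$ is spanned by some of the vectors $(x_l,0)$. Modulo $R^n \oplus 0$, the remaining vectors are the $(0,y_l)$, and the basis $(y_l)$ is adapted to $F'$. Exchanging the two summands shows that $\mathbf{b}$ is adapted to $G'$. Hence $H$ is an $R$-point of an open Richardson variety $Z \subset \Fl(2n)$. This is a morphism $\iota : X \to Z$.

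Now let $H'$ be a point of $Z$ over any ring. Let $A_j$ be the intersection of $H'_{2k_j}$ with the first summand $G_n$. Let $B_j$ be the projection of $H'_{2k_j}$ to the first summand, along $G'_n$. The construction of $A_j$ commutes with the unitriangular group preserving $G$, and for $H$ it gives $V_j$. So $(A_j)$ is a flag in the same $F$-cell as $V$. In the same way, $(B_j)$ is a flag in the same $F'$-cell as $V$. Thus $A_j \subseteq B_j$ are direct summands of the same rank, and they are equal. The rule $H' \mapsto (A_j)$ therefore defines a morphism $\pi : Z \to X$, and $\pi \circ \iota = \mathrm{id}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:universal}. From here on we work over a field $\field$ of characteristic zero. If a bundle defined over $\QQ$ becomes trivial or decomposable over $\field$, then it does so over a finitely generated subfield, and hence over $\CC$. We can therefore rule out these possibilities using topology.

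\begin{proof}[Proof of Corollary~\ref{cor:indecomposable}]
Let $p$ be an odd prime not dividing $r-1$, and let $m = r+p-1$. By Corollary~\ref{cor:stiefel} and Theorem~\ref{thm:retract}, it is enough to show that $P = P_{m,r}$ is indecomposable on $S = \St(m,r)$, over $\CC$.

A topological bundle of rank $t$ with a stable trivialization is classified by a map to $U/U(t)$. The mod $p$ cohomology of this space is the subalgebra of $H^*(U)$ generated by primitive classes $z_i$ of degree $2i+1$, for $i \geq t$. The first Steenrod power acts by $\mathcal{P}^1 z_i = i\, z_{i+p-1}$ \cite{BS}. Since the $z_i$ are primitive, the resulting characteristic classes are additive on direct sums, whenever $i$ is at least the rank of the sum. The mod $p$ cohomology of $S(\CC)$ is the exterior algebra on $z_r(P), \dots, z_{m-1}(P)$.

Suppose that $P = P' \oplus P''$, with both ranks less than $r$. Both summands are stably free, by Corollary~\ref{cor:cohomology}(i). Stable trivializations form a torsor under $[S(\CC),U]$ up to homotopy, so we may choose those of $P'$ and $P''$ to add up to that of $P$. The classes $z_{r-1}(P')$ and $z_{r-1}(P'')$ are defined, and they vanish because $H^{2r-1}(S(\CC)) = 0$. Applying $\mathcal{P}^1$ gives $z_{m-1}(P') = z_{m-1}(P'') = 0$. Hence $z_{m-1}(P) = 0$, which is a contradiction.
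\end{proof}

\section{Euler classes}

We recall what we need from $\aff^1$-homotopy theory \cite{Morel, MV}. Write $[X,Y]$ for the set of $\aff^1$-homotopy classes of maps. Cohomology in this section is Nisnevich cohomology, and $M$ denotes a strictly $\aff^1$-invariant sheaf, with contractions $M_{-m}$. The examples we use are the Milnor--Witt sheaves $\KMW_q$ and the Witt sheaf $\Witt$. They satisfy $(\KMW_q)_{-m} = \KMW_{q-m}$ and $\Witt_{-m} = \Witt$. There are maps $\KMW_q \to \Witt$, compatible with contraction, and for $q \leq 0$ the map from $\KMW_q(\field)$ to the Witt ring $W(\field)$ is surjective.

\begin{theorem}[Morel \cite{Morel}, Asok--Hoyois--Wendt \cite{AHW1, AHW2}]
\label{thm:morel}
Let $X$ be a smooth affine variety, and let $r \geq 2$.
\begin{enumerate}[(i)]
\item The set $[X,B\GL_r]$ is the set of isomorphism classes of rank $r$ vector bundles on $X$.
\item Every element of $[X,Q_r]$ is represented by a morphism.
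\item The space $Q_r \simeq \aff^{r+1} \setminus 0 \simeq S^r \wedge \Gm^{\wedge (r+1)}$ is $\aff^1$-$(r-1)$-connected, and its $r$th homotopy sheaf is $\KMW_{r+1}$.
\end{enumerate}
\end{theorem}

Suppose that $H^q(X,M) = 0$ for all $M$ and all $q > d$. Then (iii) and obstruction theory \cite[\S 6]{AF} show that $[X,Q_r]$ is a single point if $r > d$. If $r = d$, they show that every element of $H^d(X,\KMW_{d+1})$ is the pullback of the fundamental class $\xi \in H^d(Q_d,\KMW_{d+1})$ along some element of $[X,Q_d]$.

Next, let $E$ be a rank $m$ bundle with trivialized determinant on a smooth variety $Y$. Purity gives a long exact sequence, natural in $M$,
\begin{equation}
\label{eqn:gysin}
\begin{split}
  \cdots \to H^{q-m}(Y,M_{-m}) &\to H^q(Y,M) \to H^q(Q(E),M) \\
  &\xrightarrow{\partial} H^{q-m+1}(Y,M_{-m}) \to H^{q+1}(Y,M) \to \cdots
\end{split}
\end{equation}
For $M = \Witt$, this is a sequence of $H^*(Y,\Witt)$-modules, compatible with pullback, and its first map is multiplication by the \emph{Euler class} $e(E) \in H^m(Y,\Witt)$. This class vanishes if $E$ has a nowhere vanishing section. Taking $Y$ to be a point shows that $\partial : H^r(Q_r,\Witt) \to W(\field)$ is an isomorphism for $r \geq 1$.

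\begin{theorem}[see Levine \cite{Levine} for (i), and Fasel \cite{Fasel} for (ii)]
\label{thm:euler}
\leavevmode
\begin{enumerate}[(i)]
\item If $E$ has odd rank, then $e(E) = 0$ in $H^*(Y,\Witt)$.
\item If $r \geq 2$ is even, then $\partial e(P_r)$ is a unit of $W(\field)$.
\end{enumerate}
\end{theorem}

We now apply these results to towers. By Corollary~\ref{cor:cohomology}(i), all bundles that appear have trivial determinant, and we fix trivializations.

\begin{proposition}
\label{prop:depth}
Let $X$ be a quadric tower of depth $d$.
\begin{enumerate}[(i)]
\item Every vector bundle on $X$ of rank $1$, or of rank greater than $d$, is trivial.
\item If $d$ is even and positive, then $X$ has a rank $d$ bundle with non-zero Euler class.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be the sum of the ranks of the bundles $E$ in the steps $Q(E) \to Y$ of the tower. We claim that $H^q(X,M) = 0$ for $q > d$, and that there is a surjection
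\begin{equation}
\label{eqn:top}
  H^d(X,M) \to M_{-c}(\field) \,,
\end{equation}
natural in $M$. This is true for a point, and is unaffected by passing to a vector bundle. Suppose it is true for a tower $Y$ of depth $d'$, and let $E$ have rank $m$. By \eqref{eqn:gysin}, $H^q(Q(E),M) = 0$ for $q > d'+m-1$. Moreover
\[
  \partial : H^{d'+m-1}(Q(E),M) \to H^{d'}(Y,M_{-m})
\]
is surjective, since $H^{d'+m}(Y,M) = 0$. The claim follows by induction.

Every bundle on $X$ is stably free, which settles rank $1$. Let $E$ have rank $r > d$, with $r \geq 2$. By induction on the number of trivial summands needed to make $E$ free, we may assume that $E \oplus \calO$ is free. Then $E \cong f^*P_r$ for some $f : X \to Q_r$. As $[X,Q_r]$ is a point, $E$ is trivial by Theorem~\ref{thm:morel}(i). This proves (i).

If $d > 0$, then $c \geq d+1$, so $\KMW_{d+1-c}(\field) \to W(\field)$ is surjective. By \eqref{eqn:top}, some class in $H^d(X,\KMW_{d+1})$ has non-zero image in $H^d(X,\Witt)$. Suppose that $d$ is even, and write this class as $f^*\xi$ for a morphism $f : X \to Q_d$. By Theorem~\ref{thm:euler}(ii), the image of $\xi$ in $H^d(Q_d,\Witt)$ is a $W(\field)$-multiple of $e(P_d)$. Therefore $e(f^*P_d) \neq 0$.
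\end{proof}

\section{Special linear groups}

Proposition~\ref{prop:depth} produces no bundle when the depth is odd. In that case we will pass to a retract, and for this we need two families of examples.

\begin{lemma}
\label{lem:SL}
If $m \geq 4$, then $\SL_m$ has a non-trivial vector bundle.
\end{lemma}

\begin{proof}
The tower $\SL_m = \St(m,1)$ has depth $\binom{m}{2}$. If this is even, apply Proposition~\ref{prop:depth}(ii). Otherwise $m \geq 6$, and $\St(m,3)$ has positive even depth $\binom{m}{2} - 3$. Put
\[
  H_j^* = H^*(\St(m,j),\Witt) \,, \qquad e_j = e(P_{m,j}) \in H_j^j \,.
\]
By Proposition~\ref{prop:depth}(ii) again, it is enough to show that $H_3^* \to H_1^*$ is injective.

We apply \eqref{eqn:gysin} to $\St(m,j-1) = Q(P_{m,j})$. First, it shows that $H^q_j \to H^q_{j-1}$ is an isomorphism for $q < j-1$. Hence for $j \geq 1$ we have $H_j^0 = W(\field)$, and $H_j^q = 0$ for $0 < q < j$.

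Now let $j \geq 3$ be odd. Then $e_j = 0$, by Theorem~\ref{thm:euler}(i). The element $\partial e_{j-1} \in H_j^0 = W(\field)$ can be computed on the fibre over a rational point, so it is a unit by Theorem~\ref{thm:euler}(ii). Therefore
\begin{equation}
\label{eqn:free}
  H^*_{j-1} = H_j^* \oplus e_{j-1} H_j^* \,.
\end{equation}
For $j = 5$ this gives $H_4^4 = W(\field)\, e_4$. In the exact sequence
\[
  H_4^0 \xrightarrow{e_4} H_4^4 \to H_3^4 \to H_4^1 \,,
\]
the first map is onto and the last term is zero, so $H_3^4 = 0$. Since $H_3^2 = 0$ as well, \eqref{eqn:free} for $j = 3$ gives $H_2^4 = 0$. In particular $e_2^2 = 0$.

The kernel of $H_2^* \to H_1^*$ is therefore $e_2 H_2^* = e_2 H_3^*$. By \eqref{eqn:free}, it meets $H_3^*$ only in zero.
\end{proof}

\begin{lemma}
\label{lem:GL3}
$\SL_3 \times \Gm$ has a non-trivial vector bundle of rank $2$.
\end{lemma}

\begin{proof}
We construct the bundle over $\QQ$. The upper triangular subgroup $B \subset \SL_3$ is cut out transversally by three matrix entries, so its normal bundle is trivial. Purity and the first two diagonal entries of $B$ give a map
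\[
  \kappa : \SL_3 \to \SL_3/(\SL_3 \setminus B) \simeq (S^1 \wedge \Gm)^{\wedge 3} \wedge B_+
  \to S^3 \wedge \Gm^{\wedge 5} \,.
\]
The subgroup $\SU(3)$ meets $B(\CC)$ transversally, in its diagonal torus. Hence the complex realization of $\kappa$ is a map $\SU(3) \to S^8$ of degree $\pm 1$. Let $\eta$ denote the Hopf map $\aff^2 \setminus 0 \to \mathbb{P}^1$ and its suspensions, and consider
\[
  \SL_3 \times \Gm \xrightarrow{\kappa \wedge \mathrm{id}} S^3 \wedge \Gm^{\wedge 6}
  \xrightarrow{\eta \circ \eta} S^3 \wedge \Gm^{\wedge 4} \simeq \aff^4 \setminus 0 \to B\GL_2 \,.
\]
The last map classifies the bundle whose fibre at $v$ is $v^\perp/\langle v \rangle$, for a symplectic form on $\aff^4$. By Theorem~\ref{thm:morel}(i), the composite defines an algebraic vector bundle $E$. We show that $E$ is topologically non-trivial.

On $S^7$, the bundle $v^\perp/\langle v \rangle$ is associated to the principal $S^3$-bundle $\mathrm{Sp}(2) \to S^7$, whose clutching map $\omega$ generates $\pi_6(S^3) \cong \ZZ/12$ \cite{BS}. The composite $f = \omega \circ \eta \circ \eta$ is the non-zero element of $\pi_8(S^3) \cong \ZZ/2$ \cite[Chapter V]{Toda}. The restriction of $E$ to $\SU(3) \times S^1$ is obtained from the trivial bundle on $\SU(3) \times [0,1]$, by gluing the two ends using
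\[
  f \circ \kappa : \SU(3) \to S^3 = \SU(2) \,.
\]
Such a bundle is trivial only if the gluing map is null-homotopic in $U(2)$, and hence in its retract $\SU(2)$.

Write $\SU(3) = L \cup_\varphi e^8$, where $L = S^3 \cup_\eta e^5$. Up to homotopy and sign, $\kappa$ is the map collapsing $L$. If $f \circ \kappa$ is null-homotopic, the Puppe sequence gives $f = g \circ \Sigma\varphi$, for some
\[
  g : \Sigma L = S^4 \cup_\eta e^6 \to S^3 \,.
\]
The restriction $g_0 \in \pi_4(S^3) = \{0,\eta\}$ satisfies $g_0 \circ \eta = 0$. Since $\eta \circ \eta \neq 0$ in $\pi_5(S^3)$, we have $g_0 = 0$. So $g$ factors through $\Sigma p$, where $p : L \to S^5$ collapses $S^3$. But up to homotopy and sign, $p$ is the restriction of the first column map $\SU(3) \to S^5$. Hence $p \circ \varphi$ is null-homotopic, and $f = 0$. This is a contradiction.
\end{proof}

\section{Serre's problem in the Grassmannian}

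\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Parts (ii) and (iii), and the triviality of all bundles when $d \leq 1$, follow from Theorem~\ref{thm:tower} and Proposition~\ref{prop:depth}. It remains to find a non-trivial bundle when $d \geq 2$.

Let $C$ be the open Richardson variety obtained by deleting all level steps. It has the same depth. By Theorem~\ref{thm:tower}, a level step replaces the scheme by a vector bundle over it, and pulls back $E$. It follows by induction that $\openrich$ is a vector bundle over $C$. Thus $C$ is a retract of $\openrich$, and we may assume that there are no level steps. Call $i$ a \emph{valley} if it is a down step followed by an up step, and a \emph{peak} if it is an up step followed by a down step.

Suppose first that there is a valley $i$ of height $r = h_i \geq 2$. Let $R$ be the coordinate ring of $Q_r$. We construct an $R$-point of $\openrich$, using Theorem~\ref{thm:tower}. At each down step before $i$, take $(v,\phi)$ to be a basis vector and its dual coordinate. This keeps the module $E$ free, so $E_{i-1} \cong R^{r+1}$. At step $i$, take the tautological pair $(v,\phi)$ of $Q_r$. Then $E_i \cong P_r$, and $E_{i+1} \cong P_r \oplus R$ is free again, so we can finish as we began. The bundle $E_i$ on $\openrich$ pulls back to $P_r$ at this point. But $P_r$ is not free, since $U(r+1) \to S^{2r+1}$ has no section for $r \geq 2$ \cite{BS, Raynaud}. So $E_i$ is non-trivial.

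Suppose instead that all valleys have height at most $1$. At a valley, $E_i$ is stably free of rank at most $1$, and hence free. So $E_i$ is also free at every peak. The run of down steps after a peak of height $m$ ends at height $1$ or $0$. Accordingly it contributes a direct factor $\St(m,1) = \SL_m$, or $\St(m,0) \cong \SL_m \times \Gm$. The last run ends at height $0$. If the peaks have heights $m_1, \dots, m_t$, we conclude that
\[
  \openrich \cong \SL_{m_1} \times \dots \times \SL_{m_t} \times \Gm^b \,, \qquad
  b \geq 1 \,, \qquad d = \sum_{j=1}^t \binom{m_j}{2} \,.
\]
Since $d \geq 2$, one of the following is a direct factor, and hence a retract: $\SL_2 \times \SL_2$, or $\SL_3 \times \Gm$, or $\SL_m$ with $m \geq 4$. The first is a tower of depth $2$, and has a non-trivial bundle by Proposition~\ref{prop:depth}(ii). The others have one by Lemmas~\ref{lem:GL3} and~\ref{lem:SL}.
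\end{proof}

\section{Remarks}

Theorem~\ref{thm:tower} shows that the number of points of $\openrich$ over a field with $q$ elements is
\[
  q^{h_1 + \dots + h_n} \prod_{i \in \gamma \setminus \beta} \big(1 - q^{-h_i-1}\big) \,.
\]
This count is a parabolic $R$-polynomial, for which Brenti \cite{Brenti} found a product formula by combinatorial means. The tower accounts for its factors geometrically.

Over $\CC$, the coordinate rings of open Richardson varieties in $\Fl(n)$ are locally acyclic cluster algebras \cite{CGGLSS, GLSS}. By Theorem~\ref{thm:universal}, every stably free module over a commutative $\CC$-algebra is therefore induced from a projective module over such a cluster algebra. The bundle of Lemma~\ref{lem:GL3} lives in $\Gr(3,6)$, so Serre's problem already has a negative answer in $\Fl(12)$. The same then holds in the complete flag variety of any reductive group with a Levi subgroup of type $A_{11}$.

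Theorem~\ref{thm:retract} can also be used in the other direction, since every property inherited by retracts passes from complete flags to partial flags. For example, over $\CC$, the vanishing of Chow groups in positive codimension proved in \cite{Hlavinka} extends to the intersections of opposite Schubert cells in all partial flag varieties of type $A$.

We have proved Theorem~\ref{thm:serre} only in characteristic zero, and the proof of Lemma~\ref{lem:GL3} depends on complex topology. We do not know a criterion like Theorem~\ref{thm:serre}(i) for $\Fl(n)$, or whether Theorem~\ref{thm:universal} holds for open positroid varieties.

\begin{thebibliography}{99}

\bibitem{AF}
A.~Asok and J.~Fasel,
\emph{A cohomological classification of vector bundles on smooth affine threefolds},
Duke Math. J. \textbf{163} (2014), 2561--2601.

\bibitem{AHW1}
A.~Asok, M.~Hoyois and M.~Wendt,
\emph{Affine representability results in $\aff^1$-homotopy theory, I: Vector bundles},
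Duke Math. J. \textbf{166} (2017), 1923--1953.

\bibitem{AHW2}
A.~Asok, M.~Hoyois and M.~Wendt,
\emph{Affine representability results in $\aff^1$-homotopy theory, II: Principal bundles and homogeneous spaces},
Geom. Topol. \textbf{22} (2018), 1181--1225.

\bibitem{BS}
A.~Borel and J.-P.~Serre,
\emph{Groupes de Lie et puissances r\'eduites de Steenrod},
Amer. J. Math. \textbf{75} (1953), 409--448.

\bibitem{Brenti}
F.~Brenti,
\emph{Kazhdan--Lusztig and $R$-polynomials, Young's lattice, and Dyck partitions},
Pacific J. Math. \textbf{207} (2002), 257--286.

\bibitem{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental,
\emph{Cluster structures on braid varieties},
J. Amer. Math. Soc. \textbf{38} (2025), 369--479.

\bibitem{ES}
J.~N.~Eberhardt and C.~Stroppel,
\emph{Standard extension algebras I: Perverse sheaves and Fukaya calculus},
preprint, 2023.

\bibitem{Fasel}
J.~Fasel,
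\emph{Some remarks on orbit sets of unimodular rows},
Comment. Math. Helv. \textbf{86} (2011), 13--39.

\bibitem{GLSS}
P.~Galashin, T.~Lam, M.~Sherman-Bennett and D.~Speyer,
\emph{Braid variety cluster structures, I: 3D plabic graphs},
arXiv:2210.04778.

\bibitem{Hlavinka}
J.~Hlavinka,
\emph{Chow vanishing and motives of cluster varieties},
arXiv:2609.19744.

\bibitem{Levine}
M.~Levine,
\emph{Motivic Euler characteristics and Witt-valued characteristic classes},
Nagoya Math. J. \textbf{236} (2019), 251--310.

\bibitem{LP}
J.~Levinson and K.~Purbhoo,
\emph{Class groups of open Richardson varieties in the Grassmannian are trivial},
arXiv:1908.02925.

\bibitem{LL}
H.~Liu and T.~Liu,
\emph{Algebraic vector bundles on cluster varieties},
arXiv:2610.12748.

\bibitem{Morel}
F.~Morel,
\emph{$\aff^1$-algebraic topology over a field},
Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem{MV}
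F.~Morel and V.~Voevodsky,
\emph{$\aff^1$-homotopy theory of schemes},
Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{NT}
K.~Nakamoto and T.~Torii,
\emph{Algebraic vector bundles on $\SL(3,\CC)$},
Rocky Mountain J. Math. \textbf{37} (2007), 587--596.

\bibitem{Raynaud}
M.~Raynaud,
\emph{Modules projectifs universels},
Invent. Math. \textbf{6} (1968), 1--26.

\bibitem{Toda}
H.~Toda,
\emph{Composition methods in homotopy groups of spheres},
Ann. of Math. Studies \textbf{49}, Princeton University Press, 1962.

\bibitem{Williams}
B.~Williams,
\emph{The motivic cohomology of Stiefel varieties},
J. K-Theory \textbf{10} (2012), 141--163.

\end{thebibliography}

\end{document}
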